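\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\real}{{\mathbb R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\L}{{\rm L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bb}{{\bf b}}
\newcommand{\cc}{{\bf c}}
\newcommand{\ee}{{\bf e}}
\newcommand{\ff}{{\bf f}}
\renewcommand{\gg}{{\bf g}}
\newcommand{\hh}{{\bf h}}
\newcommand{\pp}{{\bf p}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\renewcommand{\AA}{{\bf A}}
\newcommand{\KK}{{\bf K}}
\newcommand{\RR}{{\bf R}}
\newcommand{\oomega}{{\boldsymbol\omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{{\noindent\bf Proof:\ }}
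\newcommand{\QED}{\mbox{}\hfill QED}

\begin{document}

\title{A short proof of the Gallay--Wayne asymptotics for the
Navier-Stokes and vorticity equations on $\real^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay and Wayne showed that a small, algebraically decaying vorticity
field on $\real^3$ has a second-order long-time expansion in self-similar
Gaussian profiles, and that the solutions with
$\|\uu(\cdot,t)\|_{L^2}=o(t^{-5/4})$ form an invariant manifold of
codimension $11$. We give a short, self-contained proof, in the same spaces
and with the same rates. It uses neither spectral theory nor invariant
manifold theory. The expansion is read off from Duhamel's formula with the
help of one linear estimate, which we prove by Taylor expanding a test
function. The eleven coefficients make up one vector and one traceless
matrix, and the manifold is their zero set. The proof also shows that this
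manifold is real analytic.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{intro}

In suitable units, the velocity $\uu(x,t)$ and the pressure $p(x,t)$ of an
unforced viscous incompressible fluid in $\real^3$ obey
\[
  \partial_t\uu+(\uu\cdot\nabla)\uu=\Delta\uu-\nabla p\ ,\qquad \div\uu=0\ .
\]
Viscosity brings such a fluid to rest, and one would like to know how fast.
If the initial velocity $\uu_0$ has finite energy and $(1+|x|)\uu_0$ is
integrable, a theorem of Wiegner \cite{Wi} gives
$\|\uu(\cdot,t)\|_{L^2}=O(t^{-5/4})$. Miyakawa and Schonbek \cite{MS} found
that the decay is $o(t^{-5/4})$ exactly when the first moments of $\uu_0$
vanish and the matrix $\int_0^\infty\!\int\uu\otimes\uu\d x\d t$ is a
multiple of the identity.

The evolution usually destroys the integrability of $(1+|x|)\uu$. Gallay and
Wayne \cite{GW3} therefore placed the decay hypothesis on the vorticity
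$\oomega=\rot\uu$. It solves
\begin{equation}\label{V}
  \partial_t\oomega=\Delta\oomega+\rot(\uu\wedge\oomega)\ ,\qquad
  \div\oomega=0\ ,
\end{equation}
and it determines the velocity through the Biot-Savart law
\begin{equation}\label{BS}
  \uu(x)=\int\KK(x-y)\wedge\oomega(y)\d y\ ,\qquad
  \KK(x)=-\frac{x}{4\pi|x|^3}\ .
\end{equation}
In the scaling variables
\begin{equation}\label{scal}
  \xi=\frac{x}{\sqrt{1+t}}\ ,\quad \tau=\log(1+t)\ ,\quad
  \oomega(x,t)=\frac{\ww(\xi,\tau)}{1+t}\ ,\quad
  \uu(x,t)=\frac{\vv(\xi,\tau)}{\sqrt{1+t}}\ ,
\end{equation}
the field $\vv$ is still obtained from $\ww$ by \eqref{BS}, and \eqref{V}
becomes
\begin{equation}\label{SV}
  \partial_\tau\ww=\Lambda\ww+\rot(\vv\wedge\ww)\ ,\qquad
  \Lambda=\Delta+\tfrac12\,\xi\cdot\nabla+1\ .
\end{equation}
The phase space is the space $\L^2(m)$ of divergence-free fields $\ff$ for
which the norm $\|\ff\|_m=\|(1+|\xi|)^m\ff\|_{L^2}$ is finite.

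We state the main result of \cite{GW3} without choosing a basis. Let
$M^\circ=M-\frac13({\rm tr}\,M)I$ be the traceless part of a $3\times3$
matrix $M$, and let
\[
  \cE=\{(\bb,M)\in\real^3\times\real^{3\times3}\,|\,{\rm tr}\,M=0\}\ ,
  \qquad \dim\cE=3+8=11\ .
\]
For $m>7/2$ we define linear maps $\Pi_0:\L^2(m)\to\cE$ and
$\Gamma:\cE\to\L^2(m)$ by
\begin{align*}
  \Pi_0\ff&=(\bb[\ff],M[\ff])=\Bigl(\frac12\int\xi\wedge\ff\d\xi\ ,\
  \frac13\int(\xi\wedge\ff)\otimes\xi\d\xi\Bigr)\ ,\\
  \Gamma(\bb,M)&=\rot(G\bb-M\nabla G)\ ,\qquad
  G(\xi)=(4\pi)^{-3/2}\e^{-|\xi|^2/4}\ .
\end{align*}
Finally, $\cW_2\subset\L^2(m)$ is the subspace of fields whose moments of
order at most two all vanish, and $B(r)$ is the closed ball of radius $r$
about the origin in $\L^2(m)$.

\begin{theorem}\label{main} {\bf \cite{GW3}}
Let $m>7/2$. There is $r_0>0$ such that, for each $\ww_0\in B(r_0)$,
equation \eqref{SV} has a unique solution $\ww\in C^0([0,\infty),\L^2(m))$
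with $\ww(0)=\ww_0$, the quantity
\begin{equation}\label{Pi}
  \Pi(\ww_0)=(\bb_*,M_*)=\Bigl(\bb[\ww_0]\ ,\ M[\ww_0]+
  \int_0^\infty\!\!\int(\uu\otimes\uu)^\circ\d x\d t\Bigr)\in\cE
\end{equation}
is well defined, and the following statements hold.

\smallskip\noindent
{\bf (a)} Set
$\ww_{app}(\tau)=\Gamma(\e^{-\tau}\bb_*,\e^{-3\tau/2}M_*)$. If
$\frac32<\nu<2$ and $m>2\nu+\frac12$, then
\[
  \|\ww(\tau)-\ww_{app}(\tau)\|_m\le C\e^{-\nu\tau}\|\ww_0\|_m\ ,
  \qquad\tau\ge0\ ,
\]
where $C$ depends only on $m$ and $\nu$.

\smallskip\noindent
{\bf (b)} These three conditions are equivalent:
\[
  {\rm 1)}\ \lim_{\tau\to\infty}\e^{3\tau/2}\|\ww(\tau)\|_m=0\ ,\quad
  {\rm 2)}\ \lim_{t\to\infty}t^{5/4}\|\uu(\cdot,t)\|_{L^2}=0\ ,\quad
  {\rm 3)}\ \Pi(\ww_0)=0\ .
\]
{\bf (c)} The set $W_s^{loc}$ of all $\ww_0\in B(r_0)$ that satisfy them is
the intersection of $B(r_0)$ with a smooth submanifold of codimension $11$.
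This submanifold is a graph over $\cW_2$, tangent to $\cW_2$ at the origin.
The set $W_s^{loc}$ is locally positively invariant for both \eqref{SV} and
\eqref{V}.
\end{theorem}

Part (a) is Theorem~4.2 of \cite{GW3}, and parts (b) and (c) are
Proposition~5.1 and the discussion around it. Remark~\ref{basis} converts
$(\bb_*,M_*)$ into the coordinates used there.

The original argument is the only proof of the whole statement that we know
of. We keep its setting and its bilinear estimate, which is of Kato's type
\cite{Ka}, and replace its four other ingredients.
\begin{enumerate}
\item The decay of $\e^{\tau\Lambda}$ on functions with vanishing moments is
taken in \cite{GW3} from the spectral analysis in the companion paper
\cite{GW2}. We prove it in half a page (Proposition~\ref{decay}). The adjoint
semigroup smooths a test function and then magnifies it about the origin, so
Taylor's formula and the Cauchy-Schwarz inequality give the rate, whether or
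not $m$ is an integer.
\item The expansion is obtained in \cite{GW3} from eleven explicit
eigenfunctions, eleven adjoint ones, and a system of differential equations
coupled to an equation for the remainder. Here a few integrations by parts
lead to a single identity, \eqref{key}, each of whose terms is
$O(\e^{-\nu\tau})$. The differential equations come out as a corollary.
\item For the manifold, \cite{GW3} refers to the theory developed in
\cite{GW2}, which applies a theorem of Chen, Hale and Tan \cite{CHT} to a
truncated semiflow. Here it is the zero set of $\Pi$, whose derivative $\Pi_0$
at the origin is onto.
\item The expansion of the velocity in $L^1$ (Corollary~\ref{Lp} below) rests
in \cite{GW3} on weighted Hardy-Littlewood-Sobolev inequalities. Here it
follows by integrating the Biot-Savart kernel.
\end{enumerate}
Beyond the inequalities of H\"older and Young, we quote only the unweighted
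Hardy-Littlewood-Sobolev inequality and the implicit function theorem. The
description of the spectrum of $\Lambda$ and the weighted velocity bounds in
the appendices of \cite{GW3} are neither used nor reproved.

Several of the ideas have earlier sources. Combining Taylor's formula with
vanishing moments is the classical way to expand solutions of the heat
equation in $L^p$; see Duoandikoetxea and Zuazua \cite{DZ}, or Kusaba and
Ozawa \cite{KO} for a recent account. Carpio \cite{Ca} and Fujigaki and
Miyakawa \cite{FM} applied it to the Duhamel formula for the velocity.
Kukavica and Reis \cite{KR} and Yamamoto \cite{Ya} used the vorticity to reach
higher orders. The device of subtracting from the nonlinearity a Gaussian
profile with the same moments appears in \cite{BV} and \cite{IK}, among
others. The vector $\bb[\oomega]$ is the hydrodynamic impulse, and
$M[\oomega]$ is essentially M\"ohring's tensor from the theory of vortex sound
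\cite{Mo}. Describing manifolds of fast solutions by the vanishing of
asymptotic coefficients goes back to Foias and Saut \cite{FS} for bounded and
periodic domains; see also \cite{LLS}.

Section~\ref{cauchy} constructs the solutions. Section~\ref{second} proves
part (a) of Theorem~\ref{main}, and Section~\ref{manif} proves parts (b) and
(c). The linear estimates are established in Appendix~\ref{linear}.
Appendix~\ref{velocity}, which Theorem~\ref{main} does not need, extends the
expansion to all Lebesgue norms.

\medskip\noindent{\bf Notation.}
Integrals with no stated domain are over $\real^3$, and $|\cdot|_p$ is the
norm of $L^p(\real^3)$. We put $\rho(\xi)=1+|\xi|$ and
$\|f\|_m=|\rho^mf|_2$ for every real $m$; the corresponding space of scalar
functions is $L^2(m)$. The cross product is written $\wedge$, the standard
basis is $\ee_1,\ee_2,\ee_3$, and $(\uu\otimes\vv)_{ij}=u_iv_j$. The heat
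kernel is $G_a(\xi)=a^{-3/2}G(\xi/\sqrt a)$. Constants called $C$ depend only
on the exponents involved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Cauchy problem in weighted spaces}\label{cauchy}

We begin with three standard tools. The Hardy-Littlewood-Sobolev inequality
\cite[Ch.~V, Thm.~1]{St} says that convolution with $|x|^{-2}$ is bounded from
$L^p$ to $L^q$ when $1<p<3$ and $\frac1q=\frac1p-\frac13$. The velocity $\vv$
of a field $\ww\in\L^2(m)$ therefore satisfies
\begin{equation}\label{HLS}
  |\vv|_6\le C|\ww|_2\ ,\qquad\text{and}\qquad
  |\vv|_2\le C|\ww|_{6/5}\le C\|\ww\|_m\quad\text{if }m>1\ .
\end{equation}
Since $\hat\vv(k)={\rm i}k\wedge\hat\ww(k)/|k|^2$, we also have $\div\vv=0$,
$\rot\vv=\ww$ and $|\nabla\vv|_2=|\ww|_2$.

All our integrations by parts are instances of the rule
\begin{equation}\label{ibp}
  \int\div\hh\d\xi=0\qquad\text{if }\ \hh/\rho\in L^1\ \text{ and }\
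  \div\hh\in L^1\ ,
\end{equation}
which follows by testing against a cutoff $\chi(\xi/R)$ and letting
$R\to\infty$. For example, the choice $\hh=\xi_i\ff$ shows that
$\int\ff\d\xi=0$ for all $\ff\in\L^2(m)$ if $m>3/2$.

The implicit function theorem is used in the following form
\cite[\S15]{De}. Let $Y,Z$ be Banach spaces and let $H$ be a real analytic map
from a neighborhood of $(0,0)$ in $Y\times Z$ to $Z$. If $H(0,0)=0$ and
$\partial_zH(0,0)$ is invertible, then near $(0,0)$ the zero set of $H$ is the
graph of a real analytic map $z=h(y)$.

\medskip
Writing the heat semigroup in the variables \eqref{scal}, we find that
$S(\tau)=\e^{\tau\Lambda}$ is given by
\begin{equation}\label{S}
  (S(\tau)f)(\xi)=\epsilon\int G_a(\xi-\epsilon\eta)f(\eta)\d\eta\ ,\qquad
  \epsilon=\e^{-\tau/2}\ ,\quad a=1-\e^{-\tau}\ .
\end{equation}
This formula shows at once that, for $j=1,2,3$ and $|\alpha|\le1$,
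\begin{equation}\label{rules}
  S(\tau)\partial_j=\epsilon\,\partial_jS(\tau)\ ,\quad
  S(\tau)G=\epsilon G\ ,\quad
  \int\xi^\alpha S(\tau)f\d\xi=\epsilon^{1+|\alpha|}\int\xi^\alpha f\d\xi\ .
\end{equation}
As in \cite{GW3}, a solution of \eqref{SV} means a continuous
$\L^2(m)$-valued solution of
\begin{equation}\label{duh}
  \ww(\tau)=S(\tau)\ww_0+\int_0^\tau S(\tau-s)\rot(\vv\wedge\ww)(s)\d s\ ,
\end{equation}
where $S(\tau)\rot=\e^{-\tau/2}\rot S(\tau)$. This is Duhamel's formula for
\eqref{V}, expressed in the variables \eqref{scal}.

\begin{theorem}\label{exist}
Let $0<\mu\le1$ and $m>2\mu+\frac12$. Let $X$ be the space of continuous maps
$\ww:[0,\infty)\to\L^2(m)$ with
$\|\ww\|_X=\sup_{\tau\ge0}\e^{\mu\tau}\|\ww(\tau)\|_m<\infty$. For all $\ww_0$
in a neighborhood of the origin in $\L^2(m)$, equation \eqref{duh} has exactly
one solution in $C^0([0,\infty),\L^2(m))$. The map $\ww_0\mapsto\ww$ is real
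analytic with values in $X$, and $\|\ww\|_X\le K_0\|\ww_0\|_m$ for some
constant $K_0$.
\end{theorem}

\proof Apply Proposition~\ref{decay} with $n=-1$ if $\mu\le\frac12$. If
$\mu>\frac12$, then $m>\frac32$, all fields in $\L^2(m)$ have zero mean, and
we apply it with $n=0$. In both cases
\begin{equation}\label{lin}
  \|S(\tau)\ff\|_m\le C\e^{-\mu\tau}\|\ff\|_m\ ,\qquad\ff\in\L^2(m)\ .
\end{equation}
Put $\kappa_\lambda(\tau)=\tau^{-3/4}$ for $0<\tau\le1$ and
$\kappa_\lambda(\tau)=\e^{-\lambda\tau}$ for $\tau>1$, so that
\begin{equation}\label{conv}
  \int_0^\tau\kappa_\lambda(\tau-s)\,\e^{-2\mu s}\d s\le C\e^{-\lambda\tau}
  \qquad\text{if }\ 0<\lambda<2\mu\ .
\end{equation}
If $\ww,\tilde\ww\in\L^2(m)$ and $\vv$ is the velocity of $\ww$, then
$|\rho^m\vv\wedge\tilde\ww|_{3/2}\le|\vv|_6\|\tilde\ww\|_m$. Hence
\begin{equation}\label{bil}
  \|S(\tau)\rot(\vv\wedge\tilde\ww)\|_m\le
  C\kappa_\mu(\tau)\|\ww\|_m\|\tilde\ww\|_m\ .
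\end{equation}
For $\tau\le1$ this follows from \eqref{HLS} and \eqref{short} with
$(p,q)=(2,\frac32)$. For $\tau>1$ we write $S(\tau)=S(\tau-1)S(1)$ and use
\eqref{lin}.

By \eqref{conv} and \eqref{bil}, the formula
$N(\ww,\tilde\ww)(\tau)=\int_0^\tau S(s)\rot(\vv\wedge\tilde\ww)(\tau-s)\d s$
defines a bounded bilinear map $N:X\times X\to X$; continuity in $\tau$
follows by dominated convergence. Thus
$H(\ww_0,\ww)=\ww-S(\cdot)\ww_0-N(\ww,\ww)$ is a continuous polynomial map
from $\L^2(m)\times X$ to $X$, and $\partial_\ww H(0,0)$ is the identity. The
implicit function theorem gives an analytic solution map. It vanishes at the
origin and is Lipschitz nearby, which gives the bound.

If two continuous solutions agree on $[0,\tau_0]$, let $D$ be the maximum of
their distance on $[\tau_0,\tau_0+\delta]$. By \eqref{bil},
$D\le O(\delta^{1/4})D$, so $D=0$ for small $\delta$. This proves uniqueness.
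\QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Asymptotics up to second order}\label{second}

From now on $m>7/2$ and $\mu=1$, and $r_0$ is small enough for
Theorem~\ref{exist} to apply on a neighborhood of $B(r_0)$. Note that
$|\rho^2\ff|_1\le C\|\ff\|_m$, so $\Pi_0$ is bounded. By \eqref{rules},
\begin{equation}\label{SG}
  S(\tau)\Gamma(\bb,M)=\Gamma(\e^{-\tau}\bb,\e^{-3\tau/2}M)\ .
\end{equation}
For $\ww\in\L^2(m)$ with velocity $\vv$, we set
$E[\ww]=\int(\vv\otimes\vv)^\circ\d\xi$. By \eqref{HLS},
$|E[\ww]|\le C\|\ww\|_m^2$. The next lemma contains all the algebra we need.

\begin{lemma}\label{mom}
Let $\ff,\ww\in\L^2(m)$, and let $\vv$ be the velocity of $\ww$.\\
{\bf (a)} If $\bb[\ff]=0$, the moments of $\ff$ of order at most one vanish.
Moreover, $\ker\Pi_0=\cW_2$.\\
{\bf (b)} If $\ff=\rot\AA$ with $\rho\AA\in L^1$, then
$\Pi_0\ff=\bigl(\int\AA\d\xi\,,\int(\AA\otimes\xi)^\circ\d\xi\bigr)$. In
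particular, $\Pi_0\Gamma$ is the identity of $\cE$.\\
{\bf (c)} $\int\vv\wedge\ww\d\xi=0$ and
$\int((\vv\wedge\ww)\otimes\xi)^\circ\d\xi=E[\ww]$.
\end{lemma}

\proof (a) A homogeneous polynomial vector field $\pp$ of degree $k$ satisfies
\[
  (k+1)\pp=\pp+(\xi\cdot\nabla)\pp=\nabla(\xi\cdot\pp)+(\rot\pp)\wedge\xi\ .
\]
For $k\le2$, the gradient is orthogonal to $\ff$ by \eqref{ibp}, and so
\[
  (k+1)\int\pp\cdot\ff\d\xi=\int\rot\pp\cdot(\xi\wedge\ff)\d\xi\ .
\]
The right side is zero if $k=0$, a linear function of $\bb[\ff]$ if $k=1$, and
a linear function of $M[\ff]$ if $k=2$. The inclusion $\cW_2\subset\ker\Pi_0$
is clear.

(b) Write $(\xi\wedge\ff)_i=(\ee_i\wedge\xi)\cdot\rot\AA$ and integrate by
parts, using
\[
  \rot(\ee_i\wedge\xi)=2\ee_i\ ,\qquad
  \rot(\xi_j\,\ee_i\wedge\xi)=3\xi_j\ee_i-\delta_{ij}\xi\ .
\]
For $\AA=G\bb-M\nabla G$ we have $\int\AA\d\xi=\bb$ and
$\int\AA\otimes\xi\d\xi=M$.

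(c) Since $\vv\in H^1$, $\div\vv=0$ and $\rot\vv=\ww$, we have
$(\vv\wedge\ww)_i=\sum_j\partial_jT_{ij}$ with
$T=\frac12|\vv|^2I-\vv\otimes\vv$. Both $T$ and $\rho\,\vv\wedge\ww$ are
integrable. By \eqref{ibp}, $\int\vv\wedge\ww\d\xi=0$ and
$\int(\vv\wedge\ww)\otimes\xi\d\xi=-\int T\d\xi$. Now take traceless parts.
\QED

\medskip
We can now replace the initial data and the nonlinearity by Gaussian profiles
with the same moments, at the cost of a rapidly decaying error.

\begin{lemma}\label{replace}
Let $\frac32<\nu\le2$ and $m>2\nu+\frac12$. For all $\ww\in\L^2(m)$ and
$\tau>0$,
\begin{align}
  \|S(\tau)(\ww-\Gamma\Pi_0\ww)\|_m&\le C\e^{-\nu\tau}\|\ww\|_m\ ,
  \label{rep1}\\
  \bigl\|S(\tau)\bigl(\rot(\vv\wedge\ww)-\Gamma(0,E[\ww])\bigr)\bigr\|_m
  &\le C\kappa_\nu(\tau)\|\ww\|_m^2\ .\label{rep2}
\end{align}
\end{lemma}

\proof By Proposition~\ref{decay} with $n=2$, the norm of $S(\tau)$ on $\cW_2$
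is at most $C\e^{-\nu\tau}$. By Lemma~\ref{mom}(a,b),
$\ww-\Gamma\Pi_0\ww\in\ker\Pi_0=\cW_2$. This gives \eqref{rep1}.

For $\tau\le1$, \eqref{rep2} follows from \eqref{bil} and \eqref{SG}. For
$\tau>1$, its left side equals $\|S(\tau-1)\gg\|_m$, where
\[
  \gg=S(1)\rot\AA=\e^{-1/2}\rot S(1)\AA\ ,\qquad
  \AA=\vv\wedge\ww+E[\ww]\nabla G\ .
\]
The case $\tau=1$ gives $\|\gg\|_m\le C\|\ww\|_m^2$, so it suffices to show
that $\gg\in\cW_2$. By Lemma~\ref{mom}(c), $\int\AA\d\xi=0$ and
$\int(\AA\otimes\xi)^\circ\d\xi=E[\ww]-E[\ww]=0$. By \eqref{rules}, the same
is true of $S(1)\AA$. Hence $\Pi_0\gg=0$ by Lemma~\ref{mom}(b). \QED

\medskip\noindent{\bf Proof of Theorem~\ref{main}(a):}
Write $E(s)=E[\ww(s)]$. By Theorem~\ref{exist},
$|E(s)|\le C\e^{-2s}\|\ww_0\|_m^2$. The change of variables \eqref{scal} turns
\eqref{Pi} into
\begin{equation}\label{Pi2}
  \Pi(\ww_0)=\Pi_0\ww_0+\Bigl(0\,,\int_0^\infty\e^{3s/2}E(s)\d s\Bigr)\ ,
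\end{equation}
and this integral converges. By \eqref{SG},
$\ww_{app}(\tau)=S(\tau)\Gamma\Pi(\ww_0)$. Subtracting it from \eqref{duh}
and using \eqref{SG} again, we obtain
\begin{equation}\label{key}
\begin{split}
  \ww(\tau)-\ww_{app}(\tau)={}&S(\tau)(\ww_0-\Gamma\Pi_0\ww_0)\\
  &+\int_0^\tau S(\tau-s)\bigl(\rot(\vv\wedge\ww)(s)-\Gamma(0,E(s))\bigr)
  \d s\\
  &-\int_\tau^\infty\e^{3(s-\tau)/2}\,\Gamma(0,E(s))\d s\ .
\end{split}
\end{equation}
The norm of the first term is at most $C\e^{-\nu\tau}\|\ww_0\|_m$ by
\eqref{rep1}. That of the second is at most $C\e^{-\nu\tau}\|\ww_0\|_m^2$ by
\eqref{rep2} and \eqref{conv}. That of the third is at most
$C\e^{-2\tau}\|\ww_0\|_m^2$. \QED

\begin{corollary}\label{ode}
Along these solutions,
\[
  \frac{\rm d}{{\rm d}\tau}\bb[\ww]=-\bb[\ww]\ ,\qquad
  \frac{\rm d}{{\rm d}\tau}M[\ww]=-\frac32M[\ww]+E[\ww]\ .
\]
\end{corollary}

\proof Identity \eqref{key} gives an expansion with error $O(\e^{-\nu\tau})$
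for every solution in $X$, in particular for $\ww(\sigma+\cdot)$. Its
coefficients are unique, because $\Gamma$ is injective and $\nu>\frac32$.
Therefore
\[
  \bb[\ww(\sigma)]=\e^{-\sigma}\bb_*\ ,\qquad
  M[\ww(\sigma)]+\int_\sigma^\infty\e^{3(s-\sigma)/2}E(s)\d s
  =\e^{-3\sigma/2}M_*\ .
\]
Now differentiate in $\sigma$. \QED

\begin{corollary}\label{Lp}
Under the hypotheses of Theorem~\ref{main}(a), let $\vv_{app}$ be the velocity
of $\ww_{app}$. For all $p,q\in[1,\infty]$ and $\tau\ge1$,
\[
  |\ww(\tau)-\ww_{app}(\tau)|_p+|\vv(\tau)-\vv_{app}(\tau)|_q\le
  C\e^{-\nu\tau}\|\ww_0\|_m\ .
\]
If $p\le2$ and $q\le6$, this holds for all $\tau\ge0$.
\end{corollary}

The proof is in Appendix~\ref{velocity}. In the original variables, the errors
in $\oomega$ and $\uu$ are $O(t^{-1-\nu+\frac3{2p}})$ in $L^p$ and
$O(t^{-\frac12-\nu+\frac3{2q}})$ in $L^q$, respectively.

\begin{remark}\label{basis}\rm
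The basis of \cite{GW3} consists of $\ff_i=\rot(G\ee_i)$,
$\gg_i=\rot\ff_i=-\rot(\ee_i\wedge\nabla G)$, and
$\hh_{ij}=\partial_i\ff_j+\partial_j\ff_i$ for $i\le j$, $(i,j)\ne(3,3)$.
Since $\rot\nabla G=0$, we may replace $M$ by $M-M_{33}I$ in the formula for
$\Gamma$. This gives
$\Gamma(\bb,M)=\sum b_i\ff_i+\sum c_i\gg_i+\sum d_{ij}\hh_{ij}$, where
\[
  \cc\wedge\xi=\tfrac12(M-M^{\rm T})\xi\ ,\quad
  d_{ii}=\tfrac12(M_{33}-M_{ii})\ ,\quad
  d_{ij}=-\tfrac12(M_{ij}+M_{ji})\quad(i<j)\ .
\]
Applied to $\Pi(\ww_0)$, these formulas give the coefficients in Theorem~4.2
of \cite{GW3}. Applied to $\Pi_0\ww(\tau)$, they give the functions
$\beta_i,\gamma_i,\zeta_{ij}$ of that paper, and Corollary~\ref{ode} becomes
its Lemmas~3.1 and~4.1.
\end{remark}

\begin{remark}\rm
The same proof covers the other rates considered in \cite{GW3}. If $\nu=2$ and
$m>\frac92$, the bound \eqref{conv} acquires a factor $1+\tau$, and so does
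the error. If $1<\nu\le\frac32$ and we assume only $m>2\nu+\frac12$, we drop
all terms containing $M$ or $E$ and use Proposition~\ref{decay} with $n=1$.
The result is the first-order expansion
$\|\ww(\tau)-\e^{-\tau}\rot(G\,\bb[\ww_0])\|_m\le C\e^{-\nu\tau}\|\ww_0\|_m$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The strong-stable manifold}\label{manif}

Since $m>7/2$, we can fix $\nu\in(\frac32,2)$ with $m>2\nu+\frac12$.

\medskip\noindent{\bf Proof of Theorem~\ref{main}(b):}
By part (a), 3) implies 1). By \eqref{scal} and \eqref{HLS},
\[
  (1+t)^{5/4}|\uu(t)|_2=\e^{3\tau/2}|\vv(\tau)|_2\le
  C\e^{3\tau/2}\|\ww(\tau)\|_m\ ,
\]
so 1) implies 2). Finally, the $L^2$ norm of the velocity of $\Gamma(\bb,M)$
is a norm on the finite-dimensional space $\cE$, because $\Gamma$ and the
Biot-Savart map are injective. Thus, by part (a) and \eqref{HLS},
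\[
  \e^{\tau/2}|\bb_*|+|M_*|\le C\e^{3\tau/2}|\vv_{app}(\tau)|_2\le
  C\e^{3\tau/2}|\vv(\tau)|_2+C\e^{(\frac32-\nu)\tau}\|\ww_0\|_m\ .
\]
If 2) holds, the right side tends to zero, and 3) follows. \QED

\medskip\noindent{\bf Proof of Theorem~\ref{main}(c):}
The integral in \eqref{Pi2} is a bounded quadratic function of $\ww\in X$. By
Theorem~\ref{exist}, $\Pi$ is therefore real analytic near the origin, and
$\Pi(\ww_0)=\Pi_0\ww_0+O(\|\ww_0\|_m^2)$. By Lemma~\ref{mom}(a,b),
$\L^2(m)=\cW_2\oplus\Gamma\cE$ and
\[
  \Pi(\ff+\Gamma\theta)=\theta+O(\|\ff\|_m^2+|\theta|^2)\ ,\qquad
  \ff\in\cW_2\ ,\quad\theta\in\cE\ .
\]
The implicit function theorem solves the equation $\Pi=0$ near the origin as
$\theta=h(\ff)$. Here $h$ is real analytic on a neighborhood $U$ of $0$ in
$\cW_2$, with $h(0)=0$ and $h'(0)=0$. After decreasing $r_0$, we have
\[
  W_s^{loc}=\{\ff+\Gamma h(\ff)\,|\,\ff\in U\}\cap B(r_0)\ .
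\]
The codimension of this graph is $\dim\cE=11$.

Equations \eqref{SV} and \eqref{V} are autonomous, their solutions are unique,
and they have the same initial data. Condition 1) is unaffected by a shift of
$\tau$, and condition 2) by a shift of $t$. So if $\ww_0\in W_s^{loc}$, each
of $\ww(\tau)$ and $\oomega(t)$ belongs to $W_s^{loc}$ whenever it belongs to
$B(r_0)$. In particular, $\ww(\tau)\in W_s^{loc}$ for all $\tau\ge0$ if also
$\|\ww_0\|_m\le r_0/K_0$. \QED

\medskip
By \eqref{Pi2}, the values of $h$ have the form $(0,M)$ with $M$ symmetric.
Multiplying $h$ by a smooth cutoff and decreasing $r_0$ again gives a smooth
graph over all of $\cW_2$, which is the form stated in \cite{GW3}.

For these small solutions, the criterion of Miyakawa and Schonbek follows
immediately. If $\rho\uu_0\in L^1$, then \eqref{ibp} with $\hh=x_i\uu_0$ and
$\hh=x_ix_j\uu_0$ shows that $\int\uu_0\d x=0$ and that
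$\int\uu_0\otimes x\d x$ is skew-symmetric. Lemma~\ref{mom}(b) with
$\AA=\uu_0$ gives
\[
  \Pi(\ww_0)=\Bigl(0\ ,\ \int\uu_0\otimes x\d x+
  \int_0^\infty\!\!\int(\uu\otimes\uu)^\circ\d x\d t\Bigr)\ .
\]
The last matrix is symmetric, so the sum vanishes exactly when both of its
terms do.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix
\section{Bounds on the semigroup}\label{linear}

This appendix uses only the formula \eqref{S}.

\begin{lemma}\label{young}
Let $\ell\in\real$, $1\le q\le p\le\infty$, let $\alpha$ be a multi-index, and
put $\gamma=\frac{|\alpha|}2+\frac32(\frac1q-\frac1p)$. Then
\begin{align}
  |\rho^\ell\partial^\alpha G_a*f|_p&\le Ca^{-\gamma}|\rho^\ell f|_q\ ,
  &&0<a\le1\ ,\label{heat}\\
  |\rho^\ell\partial^\alpha S(\tau)f|_p&\le C\tau^{-\gamma}|\rho^\ell f|_q\ ,
  &&0<\tau\le1\ .\label{short}
\end{align}
\end{lemma}

\proof We have $\rho(\xi)^\ell\le\rho(\xi-\eta)^{|\ell|}\rho(\eta)^\ell$. If
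$1+\frac1p=\frac1r+\frac1q$, scaling gives
$|\rho^{|\ell|}\partial^\alpha G_a|_r\le Ca^{-\gamma}$. So \eqref{heat}
follows from Young's inequality. Since
$S(\tau)f=\epsilon^{-2}G_a*f(\cdot/\epsilon)$, with $\epsilon$ comparable to
$1$ and $a$ comparable to $\tau$ when $\tau\le1$, it implies \eqref{short}.
\QED

\medskip
By \eqref{short} and the density of test functions, $S(\tau)$ is a strongly
continuous semigroup on $L^2(m)$. We now prove the decay estimate on which the
whole paper rests.

\begin{proposition}\label{decay}
Let $n\ge-1$ be an integer, let $0<\nu\le\frac{n+2}2$, and let
$m>\max(n+\frac32,\,2\nu+\frac12)$. Assume that the moments of $f\in L^2(m)$
of order at most $n$ vanish (there is no condition if $n=-1$). Then
\[
  \|S(\tau)f\|_m\le C\e^{-\nu\tau}\|f\|_m\ ,\qquad\tau\ge0\ .
\]
\end{proposition}

\proof By \eqref{short} we may assume $\tau\ge1$, so that $\frac12\le a\le1$.
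Take $\phi$ with $\|\phi\|_{-m}=1$, and put $\psi=G_a*\phi$. We use
\eqref{heat} with $\ell=-m$, $q=2$ and $p\in\{2,\infty\}$. It shows that
$\|\psi\|_{-m}\le C$, and that the derivatives of $\psi$ of order at most
$n+1$ are bounded by $C$ on the unit ball.

Let $r$ be $\psi$ minus its Taylor polynomial of degree $n$ at the origin
($r=\psi$ if $n=-1$). Polynomials of degree at most $n$ belong to $L^2(-m)$
because $m>n+\frac32$. Hence
\[
  \|r\|_{-m}\le C\ ,\qquad\text{and}\qquad
  |r(z)|\le C|z|^{n+1}\le C|z|^{2\nu-1}\quad\text{for }0<|z|\le1\ .
\]
The Taylor polynomial is orthogonal to $f$, also after a dilation. So
\eqref{S} gives
\begin{equation}\label{dual}
  \int\phi\,S(\tau)f\d\xi=\epsilon\int f(\eta)\,\psi(\epsilon\eta)\d\eta
  =\epsilon\int f(\eta)\,r(\epsilon\eta)\d\eta\ .
\end{equation}
To estimate $r(\epsilon\,\cdot)$, we use the pointwise bound where
$|\epsilon\eta|\le1$, and the inequality
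$\rho(\epsilon\eta)\le2\epsilon\rho(\eta)$ elsewhere. This yields
\[
  \|r(\epsilon\,\cdot)\|_{-m}^2\le
  C\epsilon^{4\nu-2}\int\frac{|\eta|^{4\nu-2}}{\rho(\eta)^{2m}}\d\eta
  +C\epsilon^{2m-3}\|r\|_{-m}^2\le C\epsilon^{4\nu-2}\ .
\]
Here the condition $m>2\nu+\frac12$ both makes the integral finite and gives
$2m-3>4\nu-2$. By the Cauchy-Schwarz inequality, \eqref{dual} is at most
$C\epsilon^{2\nu}\|f\|_m=C\e^{-\nu\tau}\|f\|_m$ in absolute value. It remains
to take the supremum over $\phi$. \QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lebesgue norms of the velocity and vorticity}\label{velocity}

\begin{lemma}\label{L1}
Let $m>\frac52$, and assume that the moments of $\ww\in\L^2(m)$ of order at
most one vanish. Then its velocity satisfies $|\vv|_1\le C\|\ww\|_m$.
\end{lemma}

\proof The hypothesis allows us to write
$\vv(\xi)=\int\tilde\KK(\xi,\eta)\wedge\ww(\eta)\d\eta$, with
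\[
  \tilde\KK(\xi,\eta)=\KK(\xi-\eta)-{\bf 1}_{\{|\xi|>1\}}
  \bigl(\KK(\xi)-(\eta\cdot\nabla)\KK(\xi)\bigr)\ .
\]
Fix $\eta$, and integrate $|\tilde\KK|$ in $\xi$. Where $|\xi|>2\rho(\eta)$,
Taylor's formula gives $|\tilde\KK|\le C|\eta|^2|\xi|^{-4}$, which contributes
at most $C\rho(\eta)$. Where $|\xi|\le2\rho(\eta)$, each of the three terms
contributes at most $C\rho(\eta)\log(2\rho(\eta))$. Therefore
$|\vv|_1\le C|\rho\log(2\rho)\,\ww|_1\le C\|\ww\|_m$. \QED

\medskip\noindent{\bf Proof of Corollary~\ref{Lp}:}
Let $\RR=\ww-\ww_{app}$. By Corollary~\ref{ode}, $\bb[\RR(\tau)]=0$, so
Lemmas~\ref{mom}(a) and~\ref{L1} apply to $\RR(\tau)$. Together with
\eqref{HLS}, they give
\[
  |\RR|_1+|\RR|_2+|\vv-\vv_{app}|_1+|\vv-\vv_{app}|_6\le C\|\RR\|_m\ .
\]
By Theorem~\ref{main}(a) and interpolation, this settles the cases $p\le2$ and
$q\le6$. Since $\KK\in L^1+L^\infty$, we also have
$|\vv-\vv_{app}|_\infty\le C(|\RR|_1+|\RR|_\infty)$. It thus remains to bound
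$|\RR(\tau)|_\infty$ for $\tau\ge1$.

Let $\frac1{p_k}=\frac12-\frac k8$. We show by induction on $k=0,\dots,4$ that
\begin{equation}\label{boot}
  |\RR(\tau)|_{p_k}\le C\e^{-\nu\tau}\|\ww_0\|_m\qquad\text{for }\tau\ge k/4\ .
\end{equation}
The case $k=0$ is known. If \eqref{boot} holds for some $k\le3$, then
$|\ww(s)|_{p_k}\le C\e^{-s}\|\ww_0\|_m$ for $s\ge k/4$. By \eqref{HLS}, it
follows that $|(\vv\wedge\ww)(s)|_r\le C\e^{-2s}\|\ww_0\|_m^2$, where
$\frac1r=\frac16+\frac1{p_k}$. As $\ww_{app}$ solves the linear equation,
\[
  \RR(\tau)=S(\tfrac14)\RR(\tau-\tfrac14)+
  \int_{\tau-1/4}^\tau S(\tau-s)\rot(\vv\wedge\ww)(s)\d s\ .
\]
For $\tau\ge(k+1)/4$, we estimate both terms in $L^{p_{k+1}}$ by \eqref{short}
with $\ell=0$. The singularity in the integral has exponent
$\frac12+\frac32(\frac16+\frac18)=\frac{15}{16}<1$, so \eqref{boot} holds for
$k+1$. The case $k=4$ is the required bound. \QED

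%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BV} L.~Brandolese and F.~Vigneron.
New asymptotic profiles of nonstationary solutions of the Navier-Stokes
system. {\em J. Math. Pures Appl.} 88 (2007), 64--86.

\bibitem{Ca} A.~Carpio.
Large-time behavior in incompressible Navier-Stokes equations.
{\em SIAM J. Math. Anal.} 27 (1996), 449--475.

\bibitem{CHT} X.-Y.~Chen, J.~K.~Hale and B.~Tan.
Invariant foliations for $C^1$ semigroups in Banach spaces.
{\em J. Differential Equations} 139 (1997), 283--318.

\bibitem{De} K.~Deimling.
{\em Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{DZ} J.~Duoandikoetxea and E.~Zuazua.
Moments, masses de Dirac et d\'ecomposition de fonctions.
{\em C. R. Acad. Sci. Paris S\'er. I} 315 (1992), 693--698.

\bibitem{FS} C.~Foias and J.-C.~Saut.
Asymptotic behavior, as $t\to+\infty$, of solutions of Navier-Stokes equations
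and nonlinear spectral manifolds.
{\em Indiana Univ. Math. J.} 33 (1984), 459--477.

\bibitem{FM} Y.~Fujigaki and T.~Miyakawa.
Asymptotic profiles of nonstationary incompressible Navier-Stokes flows in the
whole space. {\em SIAM J. Math. Anal.} 33 (2001), 523--544.

\bibitem{GW2} Th.~Gallay and C.~E.~Wayne.
Invariant manifolds and the long-time asymptotics of the Navier-Stokes and
vorticity equations on $\real^2$.
{\em Arch. Ration. Mech. Anal.} 163 (2002), 209--258.

\bibitem{GW3} Th.~Gallay and C.~E.~Wayne.
Long-time asymptotics of the Navier-Stokes and vorticity equations on
$\real^3$. {\em Phil. Trans. R. Soc. Lond. A} 360 (2002), 2155--2188.
Statement numbers refer to arXiv:math/0102198 (February 2001).

\bibitem{IK} K.~Ishige and T.~Kawakami.
Refined asymptotic profiles for a semilinear heat equation.
{\em Math. Ann.} 353 (2012), 161--192.

\bibitem{Ka} T.~Kato.
Strong $L^p$-solutions of the Navier-Stokes equation in $\real^m$, with
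applications to weak solutions. {\em Math. Z.} 187 (1984), 471--480.

\bibitem{KR} I.~Kukavica and E.~Reis.
Asymptotic expansion for solutions of the Navier-Stokes equations with
potential forces. {\em J. Differential Equations} 250 (2011), 607--622.

\bibitem{KO} R.~Kusaba and T.~Ozawa.
Weighted estimates and large time behavior of small amplitude solutions to the
semilinear heat equation. arXiv:2306.15234.

\bibitem{LLS} R.~Liu, K.~Lu and L.~Shi.
A Hartman-Grobman theorem for the Navier-Stokes equation on ${\mathbb T}^3$.
arXiv:2610.08058.

\bibitem{MS} T.~Miyakawa and M.~E.~Schonbek.
On optimal decay rates for weak solutions to the Navier-Stokes equations in
$\real^n$. {\em Math. Bohem.} 126 (2001), 443--455.

\bibitem{Mo} W.~M\"ohring.
On vortex sound at low Mach number.
{\em J. Fluid Mech.} 85 (1978), 685--691.

\bibitem{St} E.~M.~Stein.
{\em Singular Integrals and Differentiability Properties of Functions}.
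Princeton University Press, 1970.

\bibitem{Wi} M.~Wiegner.
Decay results for weak solutions of the Navier-Stokes equations on $\real^n$.
{\em J. London Math. Soc.} (2) 35 (1987), 303--313.

\bibitem{Ya} M.~Yamamoto.
Large-time behavior and far field asymptotics of solutions to the
Navier-Stokes equations. arXiv:1804.01746.

\end{thebibliography}

\end{document}
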